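\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\dint}{{\rm d}}
\newcommand{\dTV}{\operatorname{d}_{\rm TV}}
\newcommand{\OU}{\mathrm{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\numberwithin{equation}{section}

\title{A short proof of the Edgeworth expansion on sums of Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

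\begin{abstract}
We give a short proof of a recent theorem of Mansanarez, which bounds the total variation distance between the law of $F\in\WW_{\leq d}$ and its Edgeworth approximation of order $2dm$. The proof is one induction, based on the one-dimensional Stein equation, Gaussian integration by parts and hypercontractivity. It needs no semigroup or resolvent estimate and no smoothing of test functions. It rests on the fact that the gradient field $u=-\nabla\OU^{-1}F$ has almost constant length, so that its derivative along itself is small. The resulting bound involves only the variances of $\Gamma(F,\OU^{-1}F)$ and $\Gamma(\OU^{-1}F,\OU^{-1}F)$. We also recover the single-chaos expansion of Mansanarez, Poly and Swan.
\end{abstract}

\maketitle

\section{Introduction}

An Edgeworth expansion improves a normal approximation by multiplying the Gaussian density by a polynomial, chosen so as to match further moments. For a centered random variable $F$ with unit variance and law $\prob_F$, the approximation of order $M$ is the signed measure
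\begin{align*}
\bgamma_{F,M}(\dint x):=\Bigl(1+\sum_{k=3}^{M}\frac{\E[H_k(F)]}{k!}\,H_k(x)\Bigr)\gamma(\dint x)\,,
\end{align*}
where $\gamma$ is the standard Gaussian measure and the $H_k$ are the Hermite polynomials.

\medskip

Mansanarez, Poly and Swan \cite{MPS} estimated $\dTV(\prob_F,\bgamma_{F,M})$ to any order when $F$ lies in one Wiener chaos $\WW_p$. Mansanarez \cite{Man} then treated the finite sum $\WW_{\leq d}=\WW_0\oplus\dots\oplus\WW_d$, that is, variables
\begin{align}\label{eq:F}
F=\sum_{p=1}^d F_p\,,\qquad F_p\in\WW_p\,,\qquad \E[F^2]=1\,.
\end{align}
Such an $F$ need not be an eigenfunction of the Ornstein--Uhlenbeck generator $\OU$. For this reason, the proof in \cite{Man} works with the vector $(F_1,\dots,F_d)$ and inverts polynomials of an anisotropic Ornstein--Uhlenbeck operator on $\R^d$. The operators so obtained involve high derivatives of the test function. Most of the work consists in extending them to continuous functions and bounding them pointwise, uniformly in the variances of the $F_p$.

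\medskip

The aim of this paper is to prove the same theorem without that analysis. Our test functions remain functions of one variable, and the only ones that we differentiate are solutions of Stein's equation, each of them once.

\subsection{Normal approximation and expansions for Gaussian functionals}

On a fixed chaos, asymptotic normality is characterized by the fourth moment \cite{NuP}, or by the variance of the carr\'e du champ $\Gamma(F,F)$ \cite{NO}. Nourdin and Peccati \cite{NP09} made this quantitative. By integrating by parts once in Stein's equation, along the vector field $-\nabla\OU^{-1}F$, they bounded the distance from $\prob_F$ to $\gamma$ by a multiple of
\begin{align*}
\Delta(F):=\bigl(\Var\Gamma(F,\OU^{-1}F)\bigr)^{\frac12}\,.
\end{align*}
One-term corrections and optimal rates followed in \cite{NP09b,BBNP,NP15}. Higher-order expansions, under hypotheses on the asymptotic behavior of the sequence considered, appear in \cite{TY}.

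Our proof iterates the argument of \cite{NP09}, and several of its ingredients are known. Repeated use of Stein's equation to produce expansions goes back to Barbour \cite{Bar}; see also \cite{RR}. Repeated integration by parts on the Wiener space underlies the cumulant expansions of \cite{NP10,BBNP} and of Privault \cite{Pri}, who works along a fixed vector field, as we do. Hu, Lu and Nualart \cite{HLN} use iterated directional derivatives, and Stein's equation for functions of polynomial growth, to study densities. From \cite{MPS,Man} we take the formulation of the problem: the remainder is the expectation of a function of high Hermite rank, and rank is to be exchanged for small factors. What we add is the way this exchange is made, in Lemma \ref{lem:ibp} and Proposition \ref{prop:main}. We know of no earlier proof of the theorem other than the one in \cite{Man}.

\subsection{Main result}

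For $F$ as in \eqref{eq:F}, put
\begin{align*}
\Lambda(F):=\sum_{1\leq p\leq q\leq d}\Var\Gamma(F_p,F_q)\,,\qquad
\varepsilon(F):=\bigl(\Delta(F)^2+\Var\Gamma(\OU^{-1}F,\OU^{-1}F)\bigr)^{\frac12}\,.
\end{align*}

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $m\geq1$ be integers. There are constants $C_{d,m}$ and $C'_{d,m}$ such that every $F\in\WW_{\leq d}$ with $\E[F]=0$ and $\E[F^2]=1$ satisfies
\begin{align}\label{eq:main}
\dTV(\prob_F,\bgamma_{F,2dm})\leq C_{d,m}\,\varepsilon(F)^m\,\Delta(F)\leq C'_{d,m}\,\Lambda(F)^{\frac m2}\,\Delta(F)\,.
\end{align}
\end{theorem}

The inequality between the outer terms is \cite[Theorem 1.1]{Man}. (For $d=1$ the variable $F$ is Gaussian and the distance is zero.) The second inequality in \eqref{eq:main} is immediate. Indeed,
\begin{align}\label{eq:bilinear}
\Gamma(F,-\OU^{-1}F)=\sum_{p,q=1}^d\frac{\Gamma(F_p,F_q)}{q}\,,\qquad
\Gamma(\OU^{-1}F,\OU^{-1}F)=\sum_{p,q=1}^d\frac{\Gamma(F_p,F_q)}{pq}\,,
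\end{align}
and the triangle inequality gives $\varepsilon(F)\leq\sqrt2\,d^2\Lambda(F)^{1/2}$. It remains to prove the first.

\subsection{Structure of the paper}

Section \ref{sec:prelim} contains two standard lemmas, with their proofs. Section \ref{sec:overview} reduces the theorem to polynomials in finitely many variables and explains the idea. Section \ref{sec:proof} proves the theorem, for all $m$ at once. Section \ref{sec:refine}, which the proof does not use, deduces the result of \cite{MPS} and discusses the scope of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

\begin{itemize}
\item We write $\N=\{0,1,\dots\}$ and $H_k(x)=(-1)^ke^{x^2/2}\frac{\dint^k}{\dint x^k}e^{-x^2/2}$.

\item For finite signed measures $\mu,\nu$ on $\R$ with the same mass, $\dTV(\mu,\nu)=\frac12\sup_h|\int h\,\dint(\mu-\nu)|$, where $h$ ranges over the continuous functions with $|h|\leq1$.

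\item For $l\in\N$, $\CC_l$ is the space of continuous $\varphi:\R\to\R$ for which
\[ [\varphi]_l:=\sup_{x\in\R}\,(1+|x|)^{-l}|\varphi(x)|<\infty\,. \]

\item We write $\rank(\varphi)\geq r$ when $\int\varphi Q\,\dint\gamma=0$ for all polynomials $Q$ of degree less than $r$. For $r\leq0$ this is no condition.
\end{itemize}

\subsection{Analysis on the Wiener space}

We work on $(\R,\gamma)^{\N}$; see \cite{NP12} for the facts in this paragraph. The chaos $\WW_p$ is the closed span in $L^2$ of the products $\prod_iH_{k_i}(x_i)$ with $\sum_ik_i=p$. The operator $\OU$ acts on $\WW_p$ as multiplication by $-p$, and $\OU^{-1}$ as multiplication by $-1/p$ for $p\geq1$. The carr\'e du champ is given by $2\Gamma(U,V)=\OU(UV)-U\,\OU V-V\,\OU U$. On polynomials in finitely many coordinates,
\begin{align*}
\OU=\sum_i(\partial_i^2-x_i\partial_i)\,,\qquad \Gamma(U,V)=\langle\nabla U,\nabla V\rangle\,.
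\end{align*}
The only estimate we quote is hypercontractivity \cite[Corollary 2.8.14]{NP12}: for $n\in\N$ and $2\leq s<\infty$, there is a constant $C_{n,s}$ such that
\begin{align}\label{eq:hyper}
\|U\|_s\leq C_{n,s}\|U\|_2\qquad\text{for all }U\in\WW_{\leq n}\,.
\end{align}

Equip $\R^K$ with the measure $\gamma^{\otimes K}$. Let $\PP_{n,k}$ be the space of $k$-tensors $A=(A_{i_1\dots i_k})_{1\leq i_1,\dots,i_k\leq K}$ whose entries are polynomials on $\R^K$ of degree at most $n$. Thus $k=0$ corresponds to scalars and $k=1$ to vector fields. We write $|A|^2$ for the sum of the squares of the entries, and $\|A\|_s:=\E[|A|^s]^{1/s}$. The gradient $\nabla A:=(\partial_{i_0}A_{i_1\dots i_k})$ lies in $\PP_{n-1,k+1}$ if $n\geq1$, and vanishes if $n=0$.

\begin{lemma}\label{lem:poly}
For $A\in\PP_{n,k}$ and $2\leq s<\infty$,
\begin{align*}
\|A\|_s\leq C_{n,s}\|A\|_2\,,\qquad \|\nabla A\|_2\leq\sqrt n\,\|A-\E[A]\|_2\leq\sqrt n\,\|A\|_2\,.
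\end{align*}
\end{lemma}

\begin{proof}
Let $A_I$ run over the entries of $A$. Then $\|A\|_s^2=\|\sum_IA_I^2\|_{s/2}\leq\sum_I\|A_I\|_s^2$, and \eqref{eq:hyper} gives the first bound. For the second, sum $\E[|\nabla A_I|^2]=-\E[A_I\,\OU A_I]\leq n\Var A_I$ over $I$.
\end{proof}

\subsection{Stein's equation}

\begin{lemma}\label{lem:stein}
Let $\varphi\in\CC_l$ satisfy $\rank(\varphi)\geq r\geq1$. The equation $xf(x)-f'(x)=\varphi(x)$ has a continuously differentiable solution $f$ such that
\begin{align*}
[f]_l+[f']_l\leq C_l\,[\varphi]_l\,,\qquad\rank(f)\geq r-1\,,\qquad\rank(f')\geq r-2\,.
\end{align*}
\end{lemma}

\begin{proof}
Since $\int\varphi\,\dint\gamma=0$, a solution is
\begin{align*}
f(x):=e^{x^2/2}\int_x^{\infty}\varphi(y)e^{-y^2/2}\,\dint y=-e^{x^2/2}\int_{-\infty}^x\varphi(y)e^{-y^2/2}\,\dint y\,.
\end{align*}
Put $y=x+t$ in the first integral if $x\geq0$, and $y=x-t$ in the second if $x<0$. As $(1+t)^le^{-t^2/2}\leq c_le^{-t}$ for $t\geq0$, we get
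\begin{align*}
|f(x)|\leq[\varphi]_l\,(1+|x|)^l\int_0^\infty(1+t)^le^{-t^2/2-|x|t}\,\dint t\leq c_l\,[\varphi]_l\,(1+|x|)^{l-1}\,.
\end{align*}
This bounds both $f$ and $f'=xf-\varphi$. For a polynomial $Q$, integration by parts gives $\int fQ'\,\dint\gamma=\int\varphi Q\,\dint\gamma$, so $\rank(f)\geq r-1$. Hence $\rank(xf)\geq r-2$, and the same holds for $f'=xf-\varphi$.
\end{proof}

\section{Overview of proof}\label{sec:overview}

Let $M=2dm$ and let $h$ be continuous with $|h|\leq1$. As in \cite[Section 3]{Man}, we remove from $h$ the start of its Hermite expansion:
\begin{align*}
\varphi_h:=h-\sum_{k=0}^M\frac{1}{k!}\Bigl(\int hH_k\,\dint\gamma\Bigr)H_k\,.
\end{align*}
Then $\rank(\varphi_h)\geq M+1$ and $[\varphi_h]_M\leq C_M$. Since $\E[H_1(F)]=\E[H_2(F)]=0$, we have $\int h\,\dint(\prob_F-\bgamma_{F,M})=\E[\varphi_h(F)]$. So Theorem \ref{thm:main} amounts to
\begin{align}\label{eq:goal}
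|\E[\varphi_h(F)]|\leq C_{d,m}\,\varepsilon(F)^m\Delta(F)\,.
\end{align}

\begin{lemma}\label{lem:finite}
It suffices to prove \eqref{eq:goal} when $F$ is a polynomial on $\R^K$, with a constant independent of $K$.
\end{lemma}

\begin{proof}
By truncating the Hermite expansion of $F$ and normalizing, we obtain polynomials of the form \eqref{eq:F} that converge to $F$ in $L^2$. By \eqref{eq:hyper}, their chaotic components converge in every $L^s$, $s<\infty$. The left side of \eqref{eq:goal} passes to the limit, because $\varphi_h$ is a bounded continuous function plus a polynomial. So does the right side, by \eqref{eq:bilinear}, because $\Gamma(F_p,F_q)=\frac12(\OU+p+q)(F_pF_q)$ and $\OU$ is bounded on $\WW_{\leq2d}$.
\end{proof}

Here is the idea behind the proof of \eqref{eq:goal}. Let $\partial_u$ be the derivative along $u=-\nabla\OU^{-1}F$. For a polynomial weight $W$, Stein's equation and an integration by parts turn $\E[\varphi(F)W]$ into $\E[f(F)\,\partial_uW]$, plus a term containing the small factor $\partial_uF-1$. If $u$ were constant, $\partial_u$ would lower the degree of $W$, and after finitely many steps only small terms would remain. In general $\partial_u$ may raise the degree. But $u$ is a gradient, so $\partial_uu=\frac12\nabla|u|^2$, and this is small because $|u|^2=\Gamma(\OU^{-1}F,\OU^{-1}F)$ has small variance. We therefore write the weight as a tensor $A$ evaluated at copies of $u$, and count only the degree of $A$. Each step then either lowers that degree or gains a factor $\varepsilon(F)$.

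\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $F$ be a polynomial on $\R^K$ of the form \eqref{eq:F}, and write $\varepsilon=\varepsilon(F)$. No constant below depends on $F$ or on $K$.

\subsection{Integration by parts}

Define
\begin{align*}
u:=-\nabla\OU^{-1}F\in\PP_{d-1,1}\,,\qquad
\theta:=\langle\nabla F,u\rangle-1\in\PP_{2d-2,0}\,,\qquad
v:=\tfrac12\nabla|u|^2\in\PP_{2d-3,1}\,,
\end{align*}
and $\partial_u:=\sum_iu_i\partial_i$. Since $u$ is a gradient, $\partial_iu_j=\partial_ju_i$, and therefore
\begin{align}\label{eq:key}
\partial_uu_j=\sum_iu_i\,\partial_ju_i=v_j\,.
\end{align}
Moreover $\sum_i(x_iu_i-\partial_iu_i)=\OU\OU^{-1}F=F$. Gaussian integration by parts thus gives
\begin{align}\label{eq:ibp}
\E[FG]=\E[\partial_uG]
\end{align}
whenever $G$ is continuously differentiable and $G$, $\nabla G$ have polynomial growth. The choice $G=F$ shows that $\E[\theta]=0$. Consequently
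\begin{align}\label{eq:sizes}
\|u\|_2^2=\sum_{p=1}^d\frac{\E[F_p^2]}{p}\leq1\,,\qquad\|\theta\|_2=\Delta(F)\leq\varepsilon\,,\qquad\|v\|_2\leq\sqrt d\,\varepsilon\,,
\end{align}
where the last bound is Lemma \ref{lem:poly} applied to $|u|^2=\Gamma(\OU^{-1}F,\OU^{-1}F)$.

At each point of $\R^K$, we view $A\in\PP_{n,k}$ as a $k$-linear form, and we set
\begin{align*}
A[u]:=A(u,\dots,u)=\sum_{i_1,\dots,i_k}A_{i_1\dots i_k}\,u_{i_1}\cdots u_{i_k}\,.
\end{align*}
Let $\iota_vA$ be the $(k-1)$-tensor obtained by inserting $v$ in one of the $k$ arguments of $A$ and summing over the $k$ choices. For $k=0$, we take $A[u]=A$ and $\iota_vA=0$. By the Cauchy--Schwarz inequality,
\begin{align}\label{eq:cs}
|A[u]|\leq|A|\,|u|^k\,,\qquad|\iota_vA|\leq k\,|v|\,|A|\,.
\end{align}

\begin{lemma}\label{lem:ibp}
Let $\varphi$ and $f$ be as in Lemma \ref{lem:stein}, and let $A\in\PP_{n,k}$. Then
\begin{align}\label{eq:step}
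\E\bigl[\varphi(F)\,A[u]\bigr]=\E\bigl[f(F)\,(\nabla A)[u]\bigr]+\E\bigl[f(F)\,(\iota_vA)[u]\bigr]+\E\bigl[f'(F)\,(\theta A)[u]\bigr]\,.
\end{align}
\end{lemma}

\begin{proof}
The product rule and \eqref{eq:key} give $\partial_u(A[u])=(\nabla A)[u]+(\iota_vA)[u]$. Also $\partial_uF=1+\theta$. Hence \eqref{eq:ibp}, with $G=f(F)A[u]$, reads
\begin{align*}
\E\bigl[Ff(F)A[u]\bigr]=\E\bigl[f'(F)(1+\theta)A[u]\bigr]+\E\bigl[f(F)\bigl((\nabla A)[u]+(\iota_vA)[u]\bigr)\bigr]\,.
\end{align*}
Subtract $\E[f'(F)A[u]]$ from both sides.
\end{proof}

\subsection{Higher order estimate}

\begin{proposition}\label{prop:main}
Let $j,n,k,l\in\N$, let $A\in\PP_{n,k}$, and let $\varphi\in\CC_l$ satisfy
\begin{align*}
\rank(\varphi)\geq r(j,n):=n+1+2d(j-1)\,.
\end{align*}
Then, for a constant $C$ depending only on $d,j,n,k,l$,
\begin{align}\label{eq:estimate}
\bigl|\E\bigl[\varphi(F)\,A[u]\bigr]\bigr|\leq C\,[\varphi]_l\,\|A\|_2\,\varepsilon^j\,.
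\end{align}
\end{proposition}

\begin{proof}
We argue by induction on $(j,n)$ in lexicographic order, for all $k$ simultaneously. If $j=0$, then by \eqref{eq:cs} the left side of \eqref{eq:estimate} is at most
\[ [\varphi]_l\,\|A\|_2\,\bigl\|(1+|F|)^l|u|^k\bigr\|_2\,. \]
The last factor is bounded, by H\"older's inequality and Lemma \ref{lem:poly}, since $\|F\|_2=1$ and $\|u\|_2\leq1$.

Let $j\geq1$ and $r:=r(j,n)$. As $r\geq1$, Lemma \ref{lem:stein} provides $f$ with $[f]_l+[f']_l\leq C[\varphi]_l$, $\rank(f)\geq r-1$ and $\rank(f')\geq r-2$. We examine the three terms on the right of \eqref{eq:step}, using Lemma \ref{lem:poly}, \eqref{eq:sizes} and \eqref{eq:cs} for the norms.
\begin{itemize}
\item The first term vanishes if $n=0$. Otherwise $\nabla A\in\PP_{n-1,k+1}$, and
\[ \|\nabla A\|_2\leq\sqrt n\,\|A\|_2\,,\qquad r(j,n-1)=r-1\leq\rank(f)\,. \]
\item The second term vanishes if $k=0$. Otherwise $\iota_vA\in\PP_{n+2d-3,k-1}$, and
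\[ \|\iota_vA\|_2\leq k\|v\|_4\|A\|_4\leq C\varepsilon\|A\|_2\,,\qquad r(j-1,n+2d-3)=r-3\leq\rank(f)\,. \]
\item In the third term $\theta A\in\PP_{n+2d-2,k}$, and
\[ \|\theta A\|_2\leq\|\theta\|_4\|A\|_4\leq C\varepsilon\|A\|_2\,,\qquad r(j-1,n+2d-2)=r-2\leq\rank(f')\,. \]
\end{itemize}
The induction hypothesis therefore applies to these terms, with the pairs $(j,n-1)$, $(j-1,n+2d-3)$ and $(j-1,n+2d-2)$ respectively. It bounds each of them by $C[\varphi]_l\|A\|_2\,\varepsilon^j$.
\end{proof}

\subsection{Bounding the remainder}

Let $f$ be the solution given by Lemma \ref{lem:stein} for $\varphi=\varphi_h$, with $l=M=2dm$ and $r=M+1$. Then $[f']_M\leq C_{d,m}$ and
\begin{align*}
\rank(f')\geq2dm-1=r(m,2d-2)\,.
\end{align*}
Apply \eqref{eq:step} with $A=1$, and then Proposition \ref{prop:main} with $j=m$ and $A=\theta\in\PP_{2d-2,0}$. This gives
\begin{align*}
|\E[\varphi_h(F)]|=|\E[f'(F)\,\theta]|\leq C_{d,m}\,\varepsilon^m\|\theta\|_2=C_{d,m}\,\varepsilon(F)^m\Delta(F)\,,
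\end{align*}
which is \eqref{eq:goal}. By Lemma \ref{lem:finite}, Theorem \ref{thm:main} is proved. \qed

\section{Refinements and limitations}\label{sec:refine}

\subsection{A single chaos}

On $\WW_p$, the order of the expansion in \cite{MPS} is $4m-1$ rather than $2pm$. To recover that result from Theorem \ref{thm:main}, we check that the extra coefficients are negligible. For this we use the spectral argument of \cite[Section 5]{MPS}, but only on Hermite polynomials, where it is purely algebraic.

\begin{corollary}[{\cite[Theorem 1.2]{MPS}}]
Let $p\geq2$ and $m\geq1$. Every $F\in\WW_p$ with $\E[F^2]=1$ satisfies
\begin{align*}
\dTV(\prob_F,\bgamma_{F,4m-1})\leq C_{p,m}\bigl(\Var\Gamma(F,F)\bigr)^{\frac{m+1}{2}}\,.
\end{align*}
\end{corollary}

\begin{proof}
Put $\theta=\Gamma(F,F)/p-1$. Since $\OU^{-1}F=-F/p$, we have $\Delta(F)=\|\theta\|_2=p^{-1}(\Var\Gamma(F,F))^{1/2}$ and $\varepsilon(F)\leq\sqrt2\,\Delta(F)$. By Theorem \ref{thm:main}, it is enough to prove that $|\E[H_k(F)]|\leq C_{p,m}\Delta(F)^{m+1}$ for $4m\leq k\leq2pm$.

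For $a\geq2$, the chain rule $\OU H_a(F)=H_a''(F)\Gamma(F,F)-pFH_a'(F)$ and the equation $H_a''-xH_a'=-aH_a$ give
\begin{align*}
(\OU+pa)H_a(F)=p\,a(a-1)H_{a-2}(F)\,\theta\,.
\end{align*}
If $n<pa$, then $\OU+pa$ is invertible on $\WW_{\leq n}$, and its inverse has norm at most $1$. For $W\in\WW_{\leq n}$, the symmetry of $\OU$ then yields
\begin{align*}
\E[H_a(F)W]=\E[H_{a-2}(F)W']\,,\qquad W':=p\,a(a-1)\,\theta\,(\OU+pa)^{-1}W\in\WW_{\leq n+2p-2}\,,
\end{align*}
and $\|W'\|_2\leq C\Delta(F)\|W\|_2$ by \eqref{eq:hyper}. Start from $W=1$ and apply this with $a=k-2i$ and $n=(2p-2)i$, for $i=0,\dots,m$. The conditions $a\geq2$ and $n<pa$ hold because $k\geq4m$. We reach $\E[H_k(F)]=\E[H_{k-2m-2}(F)W]$ with $\|W\|_2\leq C\Delta(F)^{m+1}$, and conclude by the Cauchy--Schwarz inequality and \eqref{eq:hyper}.
\end{proof}

\subsection{Scope of the method}

Our induction uses the fact that the Euclidean gradient lowers the degree of a polynomial tensor. We therefore make no claim about chaoses of general Markov generators, which are treated in \cite[Section 7]{MPS} and discussed in \cite{Man}. The comparison between $\Lambda(F)$ and a power of $\Delta(F)$ in \cite[Proposition 1.3]{Man} is a separate result, which we neither use nor reprove.

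\begin{thebibliography}{99}

\bibitem{Bar} A.~D. Barbour, \emph{Asymptotic expansions based on smooth functions in the central limit theorem}, Probab. Theory Related Fields \textbf{72} (1986), 289--303.

\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati, \emph{Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{9} (2012), 473--500.

\bibitem{HLN} Y. Hu, F. Lu and D. Nualart, \emph{Convergence of densities of some functionals of Gaussian processes}, J. Funct. Anal. \textbf{266} (2014), 814--875.

\bibitem{Man} P. Mansanarez, \emph{Edgeworth expansion on sums of Wiener chaos}, arXiv:2611.19528 (2026).

\bibitem{MPS} P. Mansanarez, G. Poly and Y. Swan, \emph{Edgeworth expansion on Wiener chaos}, arXiv:2510.14002 (2025).

\bibitem{NP09} I. Nourdin and G. Peccati, \emph{Stein's method on Wiener chaos}, Probab. Theory Related Fields \textbf{145} (2009), 75--118.

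\bibitem{NP09b} I. Nourdin and G. Peccati, \emph{Stein's method and exact Berry--Esseen asymptotics for functionals of Gaussian fields}, Ann. Probab. \textbf{37} (2009), 2231--2261.

\bibitem{NP10} I. Nourdin and G. Peccati, \emph{Cumulants on the Wiener space}, J. Funct. Anal. \textbf{258} (2010), 3775--3791.

\bibitem{NP12} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}, Cambridge University Press, 2012.

\bibitem{NP15} I. Nourdin and G. Peccati, \emph{The optimal fourth moment theorem}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3123--3133.

\bibitem{NO} D. Nualart and S. Ortiz-Latorre, \emph{Central limit theorems for multiple stochastic integrals and Malliavin calculus}, Stochastic Process. Appl. \textbf{118} (2008), 614--628.

\bibitem{NuP} D. Nualart and G. Peccati, \emph{Central limit theorems for sequences of multiple stochastic integrals}, Ann. Probab. \textbf{33} (2005), 177--193.

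\bibitem{Pri} N. Privault, \emph{Stein approximation for It\^o and Skorohod integrals by Edgeworth type expansions}, Electron. Commun. Probab. \textbf{20} (2015), 1--10.

\bibitem{RR} Y. Rinott and V. Rotar, \emph{On Edgeworth expansions for dependency-neighborhoods chain structures and Stein's method}, Probab. Theory Related Fields \textbf{126} (2003), 528--570.

\bibitem{TY} C.~A. Tudor and N. Yoshida, \emph{High order asymptotic expansion for Wiener functionals}, arXiv:1909.09019 (2019).

\end{thebibliography}

\end{document}
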